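\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\frM}{\mathfrak{M}}
\DeclareMathOperator*{\coeff}{coeff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title[Hodge polynomials of pairs by double counting]
{Hodge polynomials of the moduli spaces of rank $2$ pairs by double counting}
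\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus $g\geq 2$. Mu\~noz,
Ortega and V\'azquez-Gallo found the Hodge polynomials of the moduli
spaces of stable rank $2$ pairs on $X$ by varying the stability
parameter. We give a short proof of their theorem in which the
parameter never moves. It consists of counting, in two ways,
extensions of line bundles together with a divisor that kills the
extension class. One count covers both fixed and varying determinant.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a complex curve, smooth, projective and of genus $g\geq2$.
By a \emph{pair} $(E,\phi)$ we mean a rank $2$ vector bundle $E$ on
$X$ with a non-zero section $\phi$. Bradlow \cite{Br} attached a
stability condition for pairs to each real number $\tau$. We write
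$\frM_\tau(2,d)$ for the moduli space of $\tau$-stable pairs of degree
$d$, and $\frM_\tau(2,\Lambda)$ for the subspace on which $\det E$ is
isomorphic to a given line bundle $\Lambda$ of degree $d$. The
parameter runs over $J=[d/2,d]$, and its \emph{critical values} are
the endpoint $d/2$ and the integers in $J$.

In \cite{Th} Thaddeus joined the spaces $\frM_\tau(2,\Lambda)$ by a
chain of flips, and deduced their Betti numbers. Del Ba\~no \cite{Ba}
obtained their absolute Hodge motives, for large $d$, from the same
chain, which also underlies the later computations in \cite{BGM,FHP}.
Mu\~noz, Ortega and V\'azquez-Gallo \cite{MOV} found the Hodge
polynomial of $\frM_\tau(2,d)$ without the blow-ups. They use
extensions of holomorphic triples to describe the two loci exchanged
at each critical value, and they pass to fixed determinant through a
spectral sequence and Thaddeus's Betti numbers. Mozgovoy and Reineke
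\cite{MR} carried out the wall-crossing in every rank by means of Hall
algebras. One can also fix the parameter and remove
Harder--Narasimhan strata, as Wentworth and Wilkin \cite{WW} do for
pairs with infinite-dimensional Morse theory, and Garc\'ia-Prada,
Heinloth and Schmitt \cite{GHS} do for chains with motives of stacks.

In this paper we give a more elementary proof of the main result of
\cite{MOV}, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{MOV}}]\label{thm:main}
Suppose that $\tau\in J$ is not critical, and let $\Lambda$ be any
line bundle of degree $d$ on $X$. Both $\frM_\tau(2,d)$ and
$\frM_\tau(2,\Lambda)$ are smooth projective varieties, and their
Hodge polynomials are given by
\begin{multline*}
 e(\frM_\tau(2,\Lambda))=\coeff_{x^0}\Bigg[
 \frac{(1+ux)^g(1+vx)^g}{(1-uv)(1-x)(1-uvx)\,x^{d-1-[\tau]}}\\
 \cdot\Bigg(\frac{(uv)^{d-1-[\tau]}}{1-(uv)^{-1}x}
 -\frac{(uv)^{g+1-d+2[\tau]}}{1-(uv)^2x}\Bigg)\Bigg]
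\end{multline*}
and
\[
 e(\frM_\tau(2,d))=(1+u)^g(1+v)^g\,e(\frM_\tau(2,\Lambda)).
\]
\end{theorem}

The idea is the following. A pair whose section has zero divisor $D$
is an extension of $\Lambda(-D)$ by $\cO(D)$. For $D$ of small degree,
it is unstable exactly when a second divisor $F$ of small degree kills
the extension class $\xi$. We count the triples $(D,[\xi],F)$ in two
ways. When $D$ and $F$ are given, $[\xi]$ runs over a projective
space. When $D$ and $[\xi]$ are given, $F$ is a fixed divisor plus an
arbitrary effective one. Both counts contain the generating series of
the symmetric products of $X$ as a factor, and cancelling it gives the
Hodge polynomial of the unstable locus.

So there are no flip loci to identify and no moduli spaces to compare.
Holomorphic triples, hypercohomology, stacks and spectral sequences
are not needed either, since the count involves only the cohomology of
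line bundles on $X$. Apart from textbook material, we quote three
things, all of which are also used in \cite{MOV}: the basic properties
of the Hodge polynomial, its value on $\Sym^kX$, and the existence of
the moduli space as a projective scheme.

The ingredients are classical. Reading the line subbundles of an
extension from the divisors that kill its class is the method of Lange
and Narasimhan \cite{LN}, developed by Bertram \cite{Be} in terms of
secant varieties. The spaces of extensions $P_j$ below form one of the
two families of flip loci in \cite{Th,MOV}; the other family is never
constructed here. The cancellation is modelled on the familiar way of
counting coprime polynomials over a finite field by extracting the
greatest common divisor (see \cite{GGR} for that problem and its
relation to Hankel matrices). The contribution of this paper is the
way they are combined in Proposition \ref{prop:count}.

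Sections \ref{sec:hodge} and \ref{sec:pairs} contain the background on
Hodge polynomials and on pairs. Section \ref{sec:extensions} expresses
stability in terms of extension classes. The count, and with it the
proof of Theorem \ref{thm:main}, is in Section \ref{sec:count}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge polynomials}\label{sec:hodge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Z$ be a complex algebraic variety, possibly reducible. Deligne's
mixed Hodge structure \cite{De} on $H^*_c(Z)$ defines the \emph{Hodge
polynomial}
\[
 e(Z)=\sum_{a,b,k}(-1)^{a+b+k}\,h^{a,b}(H^k_c(Z))\,u^av^b ,
\]
which equals $\sum h^{a,b}(Z)u^av^b$ when $Z$ is smooth and
projective. We use the following standard properties.
\begin{enumerate}
\item[(H1)] $e$ is additive over finite partitions into locally closed
 subsets.
\item[(H2)] $e$ is multiplicative for products, and hence for Zariski
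 locally trivial fibrations.
\item[(H3)] If there is a bijective morphism $Y\to Z$, then
 $e(Y)=e(Z)$.
\end{enumerate}
For (H1) and (H2) see \cite[\S1]{DK}. Property (H3) follows from (H1)
by Noetherian induction, because in characteristic zero a bijective
morphism of varieties is an isomorphism over a dense open subset of
the target.

Put $q=uv$ and
\[
 e_r=e(\PP^{r-1})=\frac{1-q^r}{1-q}\,,\qquad s_k=e(\Sym^kX),
\]
so that $e_0=0$ and $s_0=1$. We have $e(\Jac^dX)=(1+u)^g(1+v)^g$, and
Macdonald's formula \cite{Ma}, in its version for Hodge numbers
\cite{Bu}, is
\begin{equation}\label{eqn:sym}
 \sum_{k\geq0}s_kx^k=\frac{(1+ux)^g(1+vx)^g}{(1-x)(1-qx)}\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moduli spaces of pairs}\label{sec:pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\tau\in J$ is a fixed non-critical value, and
\[
 n=d-1-[\tau].
\]
Since $d/2<\tau<d$, we have
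\begin{equation}\label{eqn:n}
 0\leq 2n<d .
\end{equation}
If the section of a pair $(E,\phi)$ has zero divisor $D$, then
$\cO(D)\subset E$ is the only line subbundle containing $\phi$.

\begin{definition}\label{def:stable}
A pair $(E,\phi)$ of degree $d$ is \emph{$\tau$-stable} if
$\deg(E/\cO(D))>\tau$ and all non-zero subbundles of $E$ have slope
less than $\tau$. For our $\tau$ this amounts to the two conditions
\begin{enumerate}
\item[(S1)] $\deg D\leq n$;
\item[(S2)] $E$ has no invertible subsheaf of degree $\geq d-n$.
\end{enumerate}
\end{definition}

A family of pairs over a scheme $T$ is a rank $2$ bundle on
$T\times X$ with a section that is non-zero on every $\{t\}\times X$.
The moduli space is supplied by geometric invariant theory.

\begin{theorem}[{\cite[\S1]{HL}; see also \cite[\S1]{Th}}]
\label{thm:exist}
Families of $\tau$-stable pairs of degree $d$ have a fine moduli space
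$\frM_\tau(2,d)$, which is a projective scheme over $\CC$.
\end{theorem}

In \cite{HL} the objects are the dual maps $E^*\to\cO$ and the
parameter is $\delta=2\tau-d$. We may take it to be rational, since
(S1) and (S2) depend only on $n$. As $\tau$ is not critical, there are
no strictly semistable objects.

The space $\frM_\tau(2,\Lambda)$ is the fibre over $\Lambda$ of
$\det\colon\frM_\tau(2,d)\to\Jac^dX$. Smoothness is well known
(cf.\ \cite[\S\S2--3]{Th}); we include the usual argument.

\begin{proposition}\label{prop:smooth}
The morphism $\det$ is smooth. Hence $\frM_\tau(2,d)$ and
$\frM_\tau(2,\Lambda)$ are smooth and projective.
\end{proposition}

\begin{proof}
Let $(E,\phi)$ be a stable pair and $\End_0E$ the sheaf of traceless
endomorphisms of $E$. The map $\End_0E\to E$, $a\mapsto a\phi$, is
onto away from the zeros of $\phi$. As $X$ is a curve,
$H^1(\End_0E)\to H^1(E)$ is onto.

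We check the infinitesimal lifting criterion. Let $A'\to A$ be a
surjection of local Artinian $\CC$-algebras with one-dimensional
kernel $\CC\varepsilon$. Let $(E_A,\phi_A)$ be a deformation of
$(E,\phi)$ over $A$, and $\Lambda'$ a lift of $\det E_A$ to
$X\times\Spec A'$. Cover $X$ by two affine open sets $X_1,X_2$ on
which $E$ is trivial. Then $(E_A,\phi_A)$ is given by a transition
matrix $h$ and two vectors with $\phi_1=h\phi_2$, and $\Lambda'$ by a
lift $\lambda'$ of $\det h$. Choose lifts $h',\phi_1',\phi_2'$, and
rescale one row of $h'$ so that $\det h'=\lambda'$. Then
$\phi_1'-h'\phi_2'=\varepsilon w$ with $w\in H^0(X_1\cap X_2,E)$. By
the surjectivity above,
\[
 w=a\phi+w_2-w_1,\qquad
 a\in H^0(X_1\cap X_2,\End_0E),\quad w_i\in H^0(X_i,E).
\]
The matrix $(1+\varepsilon a)h'$ and the vectors
$\phi_i'+\varepsilon w_i$ define a lift of $(E_A,\phi_A)$ with
determinant $\Lambda'$.
\end{proof}

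%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions of line bundles}\label{sec:extensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Lambda$ be a line bundle of degree $d$ and $D$ an effective
divisor of degree at most $n$. (The zero divisor counts as effective.)
A class
\[
 \xi\in H^1(\Lambda^{-1}(2D))=\Ext^1(\Lambda(-D),\cO(D))
\]
defines an extension
\begin{equation}\label{eqn:ext}
 0\to\cO(D)\to E_\xi\to\Lambda(-D)\to0 ,
\end{equation}
and the canonical section of $\cO(D)$ gives a section $\phi_\xi$ of
$E_\xi$ with zero divisor $D$. Every pair satisfying (S1) arises in
this way. The pair determines $D$, the isomorphism class of $\Lambda$
and the injection in \eqref{eqn:ext}, and it determines the surjection
up to a non-zero scalar. Therefore isomorphism classes of pairs
satisfying (S1) correspond bijectively to the data $(\Lambda,D,\xi)$,
with $\xi$ taken up to a non-zero scalar.

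\begin{definition}\label{def:kill}
An effective divisor $F$ \emph{kills} $\xi$ if $\deg(D+F)\leq n$ and
$\xi$ lies in the kernel of the natural map
\begin{equation}\label{eqn:kill}
 H^1(\Lambda^{-1}(2D))\to H^1(\Lambda^{-1}(2D+F)).
\end{equation}
\end{definition}

\begin{lemma}[cf.\ \cite{LN}]\label{lem:stable}
The pair $(E_\xi,\phi_\xi)$ is $\tau$-stable if and only if no divisor
kills $\xi$. In particular $\xi\neq0$ for a stable pair.
\end{lemma}

\begin{proof}
By \eqref{eqn:n} we have $d-n>\deg D$. So an invertible subsheaf of
$E_\xi$ of degree $\geq d-n$ cannot lie in $\cO(D)$, and it maps
isomorphically onto a subsheaf $\Lambda(-D-F)$ of $\Lambda(-D)$. Thus
(S2) fails exactly when some inclusion
$\Lambda(-D-F)\subset\Lambda(-D)$ with $\deg(D+F)\leq n$ lifts to
$E_\xi$. It lifts if and only if the pull-back of \eqref{eqn:ext}
along it splits, and the class of that pull-back is the image of $\xi$
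under \eqref{eqn:kill}. Finally, $F=0$ kills $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:least}
If some divisor kills $\xi$, then there is a least such divisor
$F_\xi$. The divisors that kill $\xi$ are exactly the $F_\xi+G$ with
$G$ effective and $\deg(D+F_\xi+G)\leq n$.
\end{lemma}

\begin{proof}
Let $F_\xi$ and $F$ kill $\xi$, with $F_\xi$ of minimal degree. Put
$L=\Lambda^{-1}(2D)$ and consider the exact sequence
\[
 0\to L(\min(F_\xi,F))\to L(F_\xi)\oplus L(F)\to L(\max(F_\xi,F))\to0,
\]
where $\min$ and $\max$ are taken coefficient by coefficient. The last
bundle has degree at most
\[
 \deg(D+F_\xi)+\deg(D+F)-d\leq 2n-d<0,
\]
so it has no sections, and the first map is injective on $H^1$. Hence
$\min(F_\xi,F)$ kills $\xi$, and minimality gives $F_\xi\leq F$.
Conversely, the map \eqref{eqn:kill} for $F_\xi+G$ factors through the
one for $F_\xi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
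\section{Hodge polynomials of the moduli spaces of rank $2$ pairs}
\label{sec:count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $B$ be either $\Jac^dX$ or one point of it, and let
$\frM=\det^{-1}(B)$. Thus $\frM$ is one of the two moduli spaces of
Theorem \ref{thm:main}.

For $j,k\geq0$ with $j+k\leq n$, consider the projection
\[
 \pi\colon B\times\Sym^jX\times\Sym^kX\times X\to
 B\times\Sym^jX\times\Sym^kX .
\]
Its source carries the pull-back $\cL$ of a Poincar\'e bundle, and
universal divisors $\cD$ and $\cF$ of degrees $j$ and $k$. By
\eqref{eqn:n}, the line bundle $\cL^{-1}(2\cD+\cF)$ has negative
degree on the fibres. So
\[
 V_{j,k}=R^1\pi_*\,\cL^{-1}(2\cD+\cF)
\]
is a vector bundle, compatible with base change, and its rank is
$d+g-1-2j-k$ by Riemann--Roch. This gives two kinds of projective
varieties.
\begin{itemize}
\item Let $P_j$ be the bundle of lines in $V_{j,0}$, and
 $P=P_0\sqcup\dots\sqcup P_n$. The points of $P$ are the
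 $p=(\Lambda,D,[\xi])$ with $\Lambda\in B$, $\deg D\leq n$ and
 $\xi\neq0$. By (H2),
 \begin{equation}\label{eqn:P}
  e(P_j)=e(B)\,s_j\,e_{d+g-1-2j}\,.
 \end{equation}
\item The maps \eqref{eqn:kill} are onto, because $H^1$ of a torsion
 sheaf vanishes. So the natural map from the pull-back of $V_{j,0}$ to
 $V_{j,k}$ is onto, and its kernel is a vector bundle of rank $k$. Let
 $I_{j,k}\subset P_j\times\Sym^kX$ be the bundle of lines in this
 kernel. For $0\leq m\leq n$ put
 \[
  I_m=\bigsqcup_{j+k=m}I_{j,k}
  =\{(p,F)\ |\ F\text{ kills }\xi,\ \deg(D+F)=m\}.
 \]
 By (H1) and (H2),
 \begin{equation}\label{eqn:first}
  e(I_m)=\sum_{k=0}^m e(B)\,s_k\,e_k\cdot s_{m-k}\,.
 \end{equation}
\end{itemize}

Let $U_m\subset P$ be the set of points at which $F_\xi$ exists and
$\deg(D+F_\xi)=m$, and let $P^s$ be the set of points at which no
divisor kills $\xi$. Then
\begin{equation}\label{eqn:partition}
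 P=P^s\sqcup U_0\sqcup\dots\sqcup U_n\,.
\end{equation}
The images of $I_0,\dots,I_n$ in $P$ are closed. The set $P^s$ is the
complement of their union, so it is open. The set $U_m$ is the image
of $I_m$ minus the images of $I_0,\dots,I_{m-1}$, so it is locally
closed.

\begin{lemma}\label{lem:moduli}
$e(\frM)=e(P^s)$.
\end{lemma}

\begin{proof}
By the correspondence at the start of Section \ref{sec:extensions} and
Lemma \ref{lem:stable}, the map $p\mapsto(E_\xi,\phi_\xi)$ is a
bijection $P^s\to\frM$. By (H3) it suffices to show that it is a
morphism, which is a local question. Let $T\subset P^s\cap P_j$ be an
affine open set on which the tautological line bundle has a generator.
By base change, and because $T$ is affine, this generator is a class
in $H^1(T\times X,\cL^{-1}(2\cD))$. It defines an extension
$0\to\cO(\cD)\to\cE\to\cL(-\cD)\to0$ on $T\times X$. With the
canonical section of $\cO(\cD)$, this is a family of stable pairs, and
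its classifying morphism is the given map on $T$.
\end{proof}

\begin{proposition}\label{prop:count}
For $0\leq m\leq n$ we have $e(U_m)=e(B)\,s_m\,e_m$.
\end{proposition}

\begin{proof}
Let $\tilde U_k\subset I_k$ be the preimage of $U_k$. It consists of
the points $(p,F_\xi)$ with $p\in U_k$, so $e(\tilde U_k)=e(U_k)$ by
(H3). Lemma \ref{lem:least} says that the morphism
\[
 \bigsqcup_{k=0}^m\tilde U_k\times\Sym^{m-k}X\to I_m\,,\qquad
 ((p,F),G)\mapsto(p,F+G),
\]
is bijective. Therefore
\begin{equation}\label{eqn:second}
 e(I_m)=\sum_{k=0}^m e(U_k)\cdot s_{m-k}\,.
\end{equation}
Compare \eqref{eqn:first} with \eqref{eqn:second}. By induction on
$m$, their terms with $k<m$ agree. Hence so do their terms with $k=m$,
and $s_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:smooth}, $\frM$ is smooth and projective.
Lemma \ref{lem:moduli} and \eqref{eqn:partition} give
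$e(\frM)=\sum_{j=0}^n\big(e(P_j)-e(U_j)\big)$. By \eqref{eqn:P} and
Proposition \ref{prop:count}, this is
\begin{equation}\label{eqn:sum}
 e(\frM)=e(B)\sum_{j=0}^n s_j\,(e_{d+g-1-2j}-e_j)
 =\frac{e(B)}{1-q}\sum_{j=0}^n s_j\,\big(q^j-q^{d+g-1-2j}\big).
\end{equation}
The constant term is $h^{0,0}(\frM)=1$, so $\frM$ is non-empty and
connected, and hence irreducible. Finally, $q^j-q^{d+g-1-2j}$ is the
coefficient of $x^{n-j}$ in
\[
 \frac{q^n}{1-q^{-1}x}-\frac{q^{d+g-1-2n}}{1-q^2x}\,,
\]
so \eqref{eqn:sym} turns \eqref{eqn:sum} into
\[
 e(\frM)=e(B)\coeff_{x^0}\left[
 \frac{(1+ux)^g(1+vx)^g}{(1-q)(1-x)(1-qx)\,x^n}
 \left(\frac{q^n}{1-q^{-1}x}-\frac{q^{d+g-1-2n}}{1-q^2x}\right)\right].
\]
Here $q=uv$, $n=d-1-[\tau]$ and $d+g-1-2n=g+1-d+2[\tau]$. The factor
$e(B)$ is $1$ for $\frM_\tau(2,\Lambda)$ and $(1+u)^g(1+v)^g$ for
$\frM_\tau(2,d)$.
\end{proof}

\begin{remark}
It matters that the unstable extensions are grouped by
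$\deg(D+F_\xi)$, across the different $P_j$. For example, let $B$ be a
point and $n\geq2$. Then $U_2\cap P_0$ is the secant variety of
$X\subset\PP H^1(\Lambda^{-1})$ with $X$ removed, and its Hodge
polynomial is $s_2e_2-s_1^2$. The remaining part $U_2\cap P_1$ is the
bijective image of $X\times X$, and contributes the missing $s_1^2$.
\end{remark}

\begin{remark}
The first equality in \eqref{eqn:sum} was derived from (H1)--(H3)
alone, with no division. It therefore holds for the classes in the
Grothendieck ring of complex varieties as well.
\end{remark}

\end{document}
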